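\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[textwidth=460pt,top=3.3cm,bottom=3.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[assumption]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{lemma}[assumption]{Lemma}

\begin{document}

\title[Stability of traveling oscillating fronts]
{A Short Proof of the Stability of Traveling Oscillating Fronts
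in Complex Ginzburg--Landau Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A traveling oscillating front of the equation
$U_t=\alpha U_{xx}+G(|U|^2)U$ connects the zero state at $-\infty$ to a
homogeneous oscillation at $+\infty$. Beyn and D\"oding showed that, under
spectral conditions, such a front is exponentially stable with asymptotic
phase, even for perturbations that change its limit at $+\infty$. We give a
short proof of their theorem. Its starting point is that the norm of their
extended phase space is equivalent to a weighted $L^2$ norm of the spatial
derivative alone. In this norm the nonlinearity is handled by the product rule,
and the dynamics at infinity enters the linearization only as a compact
perturbation. The asymptotic phase is then obtained as the sum of a
geometrically convergent series, without modulation equations.
\end{abstract}

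\maketitle

\section{Introduction}\label{sec1}

This paper is concerned with fronts of the complex Ginzburg--Landau type equation
\begin{equation}\label{evo}
  U_t=\alpha U_{xx}+G(|U|^2)U,\qquad x\in\R,\ t\ge0,
\end{equation}
where $\alpha=\alpha_1+i\alpha_2\in\CC$ and $G=g_1+ig_2:\R\to\CC$. A
\emph{traveling oscillating front} (TOF) with frequency $\omega\in\R$ and speed
$c\in\R$ is a solution
\[
  U_\star(x,t)=e^{-i\omega t}V_\star(x-ct),\qquad
  V_\star(-\infty)=0,\quad V_\star(+\infty)=V_\infty\neq0 .
\]
Beyn and D\"oding \cite[Theorem 2.5]{BD}, building on the thesis \cite{D}, proved
that spectrally stable TOFs are nonlinearly stable with asymptotic phase in
exponentially weighted spaces. Their perturbations need not vanish at $+\infty$.
Our aim is a simpler proof of the same theorem.

To fix the setting, we identify $\CC$ with $\R^2$ and write $v_\star,v_\infty$ for
$V_\star,V_\infty$. Multiplication by $\alpha$, $G(\cdot)$, $i$, $e^{i\theta}$ is
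then given by real $2\times2$ matrices $A$, $g(\cdot)$, $S$, $R_\theta$. In the
frame that moves and rotates with the front, \eqref{evo} becomes
\begin{equation}\label{comov}
  v_t=L_0v+F(v),\qquad L_0v=Av_{xx}+cv_x,\qquad F(v)=\omega Sv+g(|v|^2)v .
\end{equation}
The profile $v_\star$ is an equilibrium of \eqref{comov} with linearization
\[
  L=L_0+DF(v_\star).
\]
The following hypotheses are those of \cite{BD}.

\begin{assumption}\label{A1}
We have $\alpha_1>0$, $g\in C^3(\R,\R^{2\times2})$ and $g_1(0)<0$.
\end{assumption}

\begin{assumption}\label{A2}
Equation \eqref{evo} has a TOF with $v_\star\in C^2_b(\R,\R^2)$, $c>0$,
$v_\infty=(|v_\infty|,0)^\top$ and $g_1'(|v_\infty|^2)<0$.
\end{assumption}

\begin{assumption}[Spectral condition]\label{A3}
We have $\alpha_1g_1'(|v_\infty|^2)+\alpha_2g_2'(|v_\infty|^2)<0$.
\end{assumption}

The proof in \cite{BD} adjoins the limit $\rho=v(+\infty)$ as a new unknown and
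measures $v-\rho\hat v$ in a weighted norm, where $\hat v$ is a fixed template.
The offset $\rho\hat v$ then has to be followed through the resolvent estimates,
the group action and a long series of nonlinear estimates. We proceed differently
in three respects.

First, we measure only $v_x$. By a Hardy inequality this gives an equivalent norm,
in which neither $\rho$ nor $\hat v$ appears. The resolvent estimates of
\cite[Section 3]{BD} are no longer needed, and the product rule takes the place of
\cite[Section 6]{BD}. Second, we do not compute the dispersion curves. The trace
and the determinant of a real $2\times2$ matrix contain what is needed. Third, we
do not introduce coordinates along the group orbit. We let the solution run for a
fixed time, move it back by a symmetry, and find that the perturbation has been
halved. This replaces the modulation equations and the nonlinear Gronwall argument
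of \cite[Sections 5 and 7]{BD}.

Several of the ingredients have a history. Exponential weights go back to Sattinger
\cite{Sat}. Passing between a perturbation and its primitive is a classical device
for viscous shocks \cite{Goo,MN}, where one integrates the equation rather than
differentiating it. The restarting procedure is the one used by Gnann, Westdorp
and van Winden \cite{GWW} and by van Winden \cite{vW}. The abstract setting of
\cite{vW} requires a uniformly bounded group action, which we do not have, so we
carry out the argument in full. For other approaches to manifolds of equilibria
see \cite{Hen,PSZ}. From \cite{BD} we keep two ideas: eigenfunctions are classified
by their limit at $+\infty$, and the tail of the profile is studied in polar
coordinates, as in \cite{SH}. Related stability results are due to Kapitula
\cite{Kap}, in weighted $L^\infty$ spaces, and to Beyn and D\"oding \cite{BD2},
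with algebraic rates. No result of these papers is used below. We rely only on
textbook facts, which are stated where they are needed.

Section \ref{sec2} contains the remaining hypothesis, the theorem and the new norm.
Sections \ref{sec3} and \ref{sec4} treat the linearized problem, and Sections
\ref{sec5} and \ref{sec6} the nonlinear one. The decay of the profile is proved in
the Appendix.

\section{Assumptions and main result}\label{sec2}

Assumptions \ref{A1}--\ref{A3} are in force throughout. We begin with two facts
about the profile, both proved in the Appendix.

\begin{lemma}\label{limits}
The derivatives $v_\star'$ and $v_\star''$ tend to zero at $\pm\infty$, and
$G(|v_\infty|^2)=-i\omega$.
\end{lemma}

\begin{lemma}\label{decay}
There are $C,\mu_\star>0$ such that $|v_\star^{(j)}(x)|\le Ce^{-\mu_\star|x|}$ for
$x\in\R$ and $1\le j\le4$.
\end{lemma}

Next we recall the spaces of \cite{BD}. For $\mu\ge0$ let
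\[
  \eta(x)=e^{\mu\sqrt{x^2+1}},\qquad \|v\|_{L^2_\eta}=\|\eta v\|_{L^2},\qquad
  \|v\|_{H^\ell_\eta}^2=\sum_{j=0}^\ell\|\partial_x^jv\|_{L^2_\eta}^2 .
\]
The weight satisfies $e^{\mu|x|}\le\eta(x)\le e^\mu e^{\mu|x|}$ and
$\eta(x+\tau)\le e^{\mu|\tau|}\eta(x)$. Fix any $\hat\mu>0$ and put
$\hat v(x)=\frac12+\frac12\tanh(\hat\mu x)$. The space $X^\ell_\eta$ consists of
the pairs $\bv=(v,\rho)\in H^\ell_{\mathrm{loc}}(\R,\R^2)\times\R^2$ for which
\[
  \|\bv\|_{X^\ell_\eta}^2=|\rho|^2+\|v-\rho\hat v\|_{L^2_\eta}^2
  +\sum_{j=1}^\ell\|\partial_x^jv\|_{L^2_\eta}^2
\]
is finite. We write $X_\eta=X^0_\eta$, $Y_\eta=X^2_\eta$ and
$\bv_\star=(v_\star,v_\infty)$. The extended Cauchy problem is
\begin{equation}\label{CP}
  \bv_t=\cF(\bv):=\big(L_0v+F(v),\,F(\rho)\big),\qquad \bv(0)=\bv_\star+\bv_0 .
\end{equation}
An element $\gamma=(\theta,\tau)$ of $\R^2$, or of
$\cG=(\R/2\pi\mathbb{Z})\times\R$, acts by
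\[
  a(\gamma)v=R_{-\theta}v(\cdot-\tau),\qquad
  a(\gamma)(v,\rho)=(a(\gamma)v,R_{-\theta}\rho).
\]
This action commutes with $L_0$ and $F$. We put $|\gamma|=|\theta|+|\tau|$ on $\R^2$
and $|\gamma|_\cG=\min_{n\in\mathbb{Z}}|\theta-2\pi n|+|\tau|$ on $\cG$.

The last hypothesis concerns the unweighted operator $L:H^2\subset L^2\to L^2$. As
in \cite{BD}, $\sigma_{\mathrm{pt}}(L)$ denotes the set of $s\in\sigma(L)$ for which
$s-L$ is Fredholm of index $0$. Kernel and range are denoted by $\cN$ and $\cR$.

\begin{assumption}[Eigenvalue condition]\label{A4}
For some $\beta_E>0$ the set $\sigma_{\mathrm{pt}}(L)$ lies in
$\{\Re s<-\beta_E\}$, and $\dim\cN(L)=\dim\cN(L^2)=1$.
\end{assumption}

\begin{theorem}[Beyn and D\"oding]\label{main}
Under Assumptions \ref{A1}--\ref{A3} and \ref{A4} there is $\mu_0>0$ with the
following property. For each $\mu\in(0,\mu_0)$ one can find
$\varepsilon_0,\beta,K,C_\infty>0$ such that, whenever $\bv_0\in Y_\eta$ and
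$\|\bv_0\|_{X^1_\eta}<\varepsilon_0$, problem \eqref{CP} has exactly one solution in
\[
  \cC=C((0,\infty),Y_\eta)\cap C^1([0,\infty),X_\eta).
\]
It has the form $\bv(t)=a(\gamma(t))\bv_\star+\bw(t)$ with
$\gamma\in C^1([0,\infty),\cG)$ and $\bw\in\cC$, and for some
$\gamma_\infty\in\cG$ and all $t\ge0$,
\[
  \|\bw(t)\|_{X^1_\eta}+|\gamma(t)-\gamma_\infty|_\cG
  \le Ke^{-\beta t}\|\bv_0\|_{X^1_\eta},\qquad
  |\gamma_\infty|_\cG\le C_\infty\|\bv_0\|_{X^1_\eta}.
\]
\end{theorem}

The proof takes place in other spaces. For $\mu>0$ we have $L^2_\eta\subset L^1$,
and we define
\[
  Z^\ell=\Big\{v:\ v(x)=\int_{-\infty}^xp(y)\,dy
  \text{ for some }p\in H^\ell_\eta\Big\},
  \qquad \|v\|_{Z^\ell}=\|v_x\|_{H^\ell_\eta}.
\]
Thus $\partial_x:Z^\ell\to H^\ell_\eta$ is an isometric isomorphism. We abbreviate
$Z=Z^0$ and
\[
  \|v\|=\|v\|_Z=\|v_x\|_{L^2_\eta}.
\]

\begin{lemma}\label{norm}
Let $0<\mu<2\hat\mu$. Every $v\in Z$ has a limit $v(\infty)$ and satisfies
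$\|v\|_{L^\infty}\le C\|v\|$. For $\ell\ge0$ the map $Jv=(v,v(\infty))$ is an
isomorphism from $Z^\ell$ onto $X^{\ell+1}_\eta$. In particular,
$\{v\in Z^\ell:v(\infty)=0\}=H^{\ell+1}_\eta$.
\end{lemma}

\begin{proof}
The first claim follows from $\|v_x\|_{L^1}\le\|\eta^{-1}\|_{L^2}\|v\|$. For $x\ge0$,
\[
  e^{\mu x}|v(x)-v(\infty)|\le\int_x^\infty e^{-\mu(y-x)}\,e^{\mu y}|v_x(y)|\,dy ,
\]
so Young's convolution inequality gives
$\|v-v(\infty)\|_{L^2_\eta(\R_+)}\le C\|v\|$. In the same way
$\|v\|_{L^2_\eta(\R_-)}\le C\|v\|$. Since $\hat v-\mathbf 1_{\R_+}\in L^2_\eta$, the
map $J$ is bounded. Conversely, if $(v,\rho)\in X^{\ell+1}_\eta$, then
$v-\rho\hat v$ lies in $H^1$ and therefore vanishes at $\pm\infty$. Hence
$v\in Z^\ell$, $v(\infty)=\rho$ and
$\|v\|_{Z^\ell}\le\|(v,\rho)\|_{X^{\ell+1}_\eta}$.
\end{proof}

\section{Spectral analysis of the linearization}\label{sec3}

In this section and the next, all spaces are complexified. We use two standard facts.
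\begin{enumerate}
\item[(F1)] The generator of an analytic semigroup remains such a generator, with the
same domain, when an operator of relative bound zero is added
\cite[Section 3.2]{Paz}.
\item[(F2)] If a bounded operator $\Lambda$ between Hilbert spaces satisfies
$\|u\|\le C(\|\Lambda u\|+\|\Lambda_1u\|)$ with $\Lambda_1$ compact, then it has
closed range and finite-dimensional kernel (Peetre's lemma, see
\cite[Chapter 2, Section 5]{LM}). For operators with these two properties the index,
taken in $\mathbb{Z}\cup\{-\infty\}$, is invariant under small perturbations and
under compact ones \cite[Section IV.5]{Kat}.
\end{enumerate}
The matrix $A$ is normal with eigenvalues $\alpha,\bar\alpha$ in the open right
half-plane. By Fourier transformation, $A\partial_x^2$ with domain $H^2$ generates an
analytic semigroup on $L^2$. The operators $\eta L_0\eta^{-1}$ and $\eta L\eta^{-1}$
differ from it by first order operators with bounded coefficients. By (F1), $L_0$ and
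$L$ with domain $H^2_\eta$ generate analytic semigroups on $L^2_\eta$ for every
$\mu\ge0$.

By Lemma \ref{limits}, the limits of $DF(v_\star)$ at $\mp\infty$ are
\[
  E_-=\omega S+g(0),\qquad
  E_+=\begin{pmatrix}b_1&0\\ b_2&0\end{pmatrix},\qquad
  b_j=2|v_\infty|^2g_j'(|v_\infty|^2).
\]
Assumptions \ref{A2} and \ref{A3} say that $b_1<0$ and
$d:=(\alpha_1b_1+\alpha_2b_2)/b_1>0$. We have
\begin{equation}\label{trdet}
  \operatorname{tr}(zA+E_+)=2\alpha_1z+b_1,\qquad
  \det(zA+E_+)=|\alpha|^2z^2+b_1dz .
\end{equation}
Let $D_\pm(\lambda)=\lambda^2A+c\lambda I+E_\pm$ be the symbols of $L_0+E_\pm$. We
call a matrix \emph{stable} if all its eigenvalues have negative real part.

\begin{lemma}\label{symbol}
There is $\mu_1>0$ such that $D_-(\lambda)$ is stable for $0\le\Re\lambda\le\mu_1$,
and $D_+(\lambda)$ is stable for $-\mu_1\le\Re\lambda\le0$, $\lambda\ne0$. The zero of
$\det D_+$ at $\lambda=0$ is simple.
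\end{lemma}

\begin{proof}
Write $\lambda=m+ik$. Both eigenvalues of $D_-(ik)$ have real part
$g_1(0)-\alpha_1k^2<0$. For $k\ne0$ the real matrix $E_+-k^2A$ has negative trace and
positive determinant by \eqref{trdet}. It is therefore stable, and so is
$D_+(ik)=E_+-k^2A+ickI$. Moreover $k^{-2}D_\pm(\lambda)$ tends to the stable matrix
$-A$ as $|k|\to\infty$, uniformly for $|m|\le1$. Stability is an open condition, so
by compactness it only remains to consider $D_+$ near $\lambda=0$.

As $\lambda\to0$, one eigenvalue of $\lambda^2A+E_+$ is $b_1+o(1)$. Dividing the
determinant by it, we find that the other one is $d\lambda^2+o(|\lambda|^2)$. Thus
$D_+(\lambda)$ has the eigenvalues $b_1+o(1)$ and
$s(\lambda)=c\lambda+d\lambda^2+o(|\lambda|^2)$. It follows that
$\det D_+(\lambda)=b_1c\lambda+o(|\lambda|)$ and that
\[
  \Re s(\lambda)=m(c+2dm)-d|\lambda|^2+o(|\lambda|^2)<0
\]
for all small $\lambda\ne0$ with $m\le0$.
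\end{proof}

\begin{lemma}\label{fredholm}
Let $0\le\mu\le\mu_1$, $\Re s\ge0$ and $(\mu,s)\ne(0,0)$. Then
$s-L:H^2_\eta\to L^2_\eta$ is Fredholm of index $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{symbol} and $\sigma(D_+(0))=\{0,b_1\}$, the matrices
$s-D_\pm(ik\mp\mu)$ are invertible for all $k\in\R$. They equal $k^2A+O(|k|)$ for
large $|k|$, so their inverses are bounded by $C(1+k^2)^{-1}$. Plancherel's theorem,
applied to $e^{\pm\mu x}u$, yields
\[
  \|u\|_{H^2_\eta}\le C\|(s-L_0-E_\pm)u\|_{L^2_\eta}
  \qquad\text{for $u\in H^2_\eta$ supported in $\R_\pm$.}
\]
Since $DF(v_\star(x))\to E_\pm$, there is $x_1>0$ such that
$\|u\|_{H^2_\eta}\le 2C\|(s-L)u\|_{L^2_\eta}$ whenever $u$ vanishes on $[-x_1,x_1]$.
Let $\Omega=(-x_1-1,x_1+1)$ and take $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on
$[-x_1,x_1]$. For general $u\in H^2_\eta$ we apply the last estimate to $(1-\chi)u$,
and on $\Omega$ we express $u_{xx}$ through $(s-L)u$, $u_x$ and $u$. This gives
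\[
  \|u\|_{H^2_\eta}\le C\big(\|(s-L)u\|_{L^2_\eta}+\|u\|_{H^1(\Omega)}\big).
\]
The restriction $H^2_\eta\to H^1(\Omega)$ is compact. By (F2), for fixed $\mu$ the
index of $s-L$ is defined and constant on the connected set of admissible $s$. It is
zero, because the generator $L$ has all large real $s$ in its resolvent set.
\end{proof}

From now on Assumption \ref{A4} is in force, and we fix
\[
  0<\mu<\mu_0:=\min(\mu_1,\mu_\star,2\hat\mu).
\]
Then $v_\star,v_\star'\in Z^2$ by Lemma \ref{decay}. The isometry $\partial_x$
conjugates $L_0:Z^2\to Z$ to $L_0:H^2_\eta\to L^2_\eta$, so $L_0$ also generates an
analytic semigroup on $Z$. We write $\cL:Z^2\subset Z\to Z$ for the operator
$L_0+DF(v_\star)$ in this space.

\begin{theorem}\label{spectrum}
The operator $\cL$ generates an analytic semigroup on $Z$, and $s-\cL$ is Fredholm of
index $0$ for $\Re s\ge0$. Moreover:
\begin{enumerate}[i)]
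\item $s-\cL$ is bijective if $\Re s\ge0$ and $s\ne0$;
\item $\cN(\cL^2)=\cN(\cL)$, and $Sv_\star,v_\star'$ form a basis of this space.
\end{enumerate}
\end{theorem}

\begin{proof}
For $w\in Z^2$ we have
\begin{equation}\label{conj}
  (\cL w)_x=L(w_x)+Bw,\qquad B=\big(DF(v_\star)\big)_x\in L^2_\eta .
\end{equation}
If $w_n\rightharpoonup0$ in $Z$, then $w_n\to0$ pointwise and boundedly by Lemma
\ref{norm}, so $Bw_n\to0$ in $L^2_\eta$ by dominated convergence. Hence $\partial_x$
conjugates $\cL$ to the sum of $L$ and a compact operator on $L^2_\eta$. The first two
claims follow from (F1), (F2) and Lemma \ref{fredholm}.

For i) and ii) we use that $L_0w\in H^1_\eta$ for $w\in Z^2$, and therefore
\[
  (\cL w)(\infty)=E_+w(\infty).
\]
Let $\cL w=sw$ with $\Re s\ge0$, $s\ne0$. Since $s\notin\sigma(E_+)=\{0,b_1\}$, we get
$w(\infty)=0$ and so $w\in H^2$. If $w\ne0$, then Lemma \ref{fredholm} with $\mu=0$
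gives $s\in\sigma_{\mathrm{pt}}(L)$, contrary to Assumption \ref{A4}. Thus $s-\cL$ is
injective, and i) follows.

Differentiating $L_0a(\gamma)v_\star+F(a(\gamma)v_\star)=0$ at $\gamma=0$ shows that
$Sv_\star,v_\star'\in\cN(\cL)$. They are independent, since $v_\star'\ne0$ and
$v_\star'(\infty)=0\ne Sv_\infty$. Now let $w\in\cN(\cL^2)$. Then
$w(\infty)\in\cN(E_+^2)=\operatorname{span}\{Sv_\infty\}$, so after subtracting a
multiple of $Sv_\star$ we may assume $w(\infty)=0$. Then $w$ and $\cL w$ both belong
to $H^2$. Hence $w\in\cN(L^2)$, which is spanned by $v_\star'$ by Assumption \ref{A4}.
\end{proof}

\section{The semigroup estimate}\label{sec4}

\begin{theorem}\label{semigroup}
As $t\to\infty$, $e^{t\cL}$ converges in the operator norm of $Z$ to a projection $P$
onto $\operatorname{span}\{Sv_\star,v_\star'\}$.
\end{theorem}

\begin{proof}
By Theorem \ref{spectrum}, $\cR(\cL)$ is closed, has codimension two and meets
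$\cN(\cL)$ only in $0$. Hence $Z=\cN(\cL)\oplus\cR(\cL)$. Let $P$ be the projection
onto the first summand. From $\cL P=0$ and $P\cL=0$ we get $e^{t\cL}P=P=Pe^{t\cL}$.
The restriction of $e^{t\cL}$ to $\cR(\cL)$ is thus an analytic semigroup. Its
generator has no spectrum in $\{\Re s\ge0\}$, by Theorem \ref{spectrum} i) for $s\ne0$
and by the decomposition for $s=0$. By sectoriality the part of its spectrum in
$\{\Re s\ge-1\}$ is compact, so the spectral bound is negative. An analytic semigroup
with negative spectral bound decays exponentially \cite[Section 4.4]{Paz}. Therefore
$e^{t\cL}-P=e^{t\cL}(I-P)\to0$.
\end{proof}

As a limit of real operators, $P$ is real. We return to real-valued spaces.

\section{Estimates of the nonlinearity}\label{sec5}

\begin{lemma}\label{smooth}
\begin{enumerate}[i)]
\item The map $F:Z\to Z$ is $C^1$ and Lipschitz on bounded sets. Its derivative at $v$
is $w\mapsto DF(v)w$.
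\item We have $\|a(\gamma)v\|\le e^{\mu|\gamma|}\|v\|$. The map
$\R^2\ni\gamma\mapsto a(\gamma)v_\star\in Z$ is $C^1$, and its derivative at $0$ is
$(\theta,\tau)\mapsto-\theta Sv_\star-\tau v_\star'$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) For $v\in Z$ the function $F(v)$ vanishes at $-\infty$, and
\[
  F(v)_x=DF(v)\,v_x .
\]
Since $Z$ embeds in $L^\infty$ and $D^2F$ is uniformly continuous on bounded subsets
of $\R^2$, the first factor is a $C^1$ map $Z\to L^\infty$. This map and its
derivative are bounded on bounded sets. The second factor is a linear isometry
$Z\to L^2_\eta$. The claim follows from the product rule, which gives the derivative
$w\mapsto D^2F(v)[w,v_x]+DF(v)w_x=(DF(v)w)_x$.

ii) The bound follows from $\eta(x+\tau)\le e^{\mu|\tau|}\eta(x)$. By Lemma
\ref{decay}, the first and second $\gamma$-derivatives of
$(a(\gamma)v_\star)_x=R_{-\theta}v_\star'(x-\tau)$ are bounded by
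$Ce^{-\mu_\star|x|}\in L^2_\eta$, locally uniformly in $\gamma$. Taylor's formula
gives the rest.
\end{proof}

We need the basic existence theorem for semilinear parabolic equations
\cite[Sections 3.3 and 3.5]{Hen}.
\begin{enumerate}
\item[(F3)] Let $\Lambda$ generate an analytic semigroup on $Z$, and let $H:Z\to Z$ be
Lipschitz on bounded sets. For each initial value in $Z$, the equation
$v_t=\Lambda v+H(v)$ has a unique maximal solution in
$C([0,t_+),Z)\cap C^1((0,t_+),Z)\cap C((0,t_+),\mathcal D(\Lambda))$. This solution
satisfies Duhamel's formula, and it is unbounded if $t_+<\infty$.
\end{enumerate}
Thus \eqref{comov} defines a local semiflow $\Phi_t$ on $Z$. By uniqueness, $\Phi_t$
commutes with every $a(\gamma)$.

\begin{lemma}\label{flow}
For every $T>0$ there is $M$ such that, for all sufficiently small $w\in Z$, the
solution $\Phi_t(v_\star+w)$ exists on $[0,T]$ and satisfies
$\|\Phi_t(v_\star+w)-v_\star\|\le M\|w\|$ there. Furthermore,
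\[
  \Phi_T(v_\star+w)=v_\star+e^{T\cL}w+o(\|w\|)\qquad\text{as }w\to0 .
\]
\end{lemma}

\begin{proof}
The difference $u(t)=\Phi_t(v_\star+w)-v_\star$ satisfies
\[
  u(t)=e^{t\cL}w+\int_0^te^{(t-r)\cL}Q(u(r))\,dr,\qquad
  Q(u)=F(v_\star+u)-F(v_\star)-DF(v_\star)u ,
\]
and $Q(u)=o(\|u\|)$ by Lemma \ref{smooth}. Choose $r_0>0$ such that
$\|Q(u)\|\le\|u\|$ for $\|u\|\le r_0$. Put $M_0=\sup_{t\le T}\|e^{t\cL}\|$ and
$M=M_0e^{M_0T}$. As long as $t\le T$ and $\|u\|\le r_0$, Gronwall's inequality gives
$\|u(t)\|\le M\|w\|$. If $M\|w\|<r_0$, the solution therefore exists and obeys this
bound on all of $[0,T]$. The integral is then $o(\|w\|)$.
\end{proof}

\section{Nonlinear stability}\label{sec6}

We first prove stability in $Z$ and then translate the result to \eqref{CP}.

\begin{theorem}\label{stabZ}
There are $\delta,\beta,C>0$ such that for every $w_0\in Z$ with $\|w_0\|\le\delta$
the solution $v(t)=\Phi_t(v_\star+w_0)$ is global and, for some
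$\gamma_\infty\in\R^2$ and all $t\ge0$,
\[
  \|v(t)-a(\gamma_\infty)v_\star\|\le Ce^{-\beta t}\|w_0\|,\qquad
  |\gamma_\infty|\le C\|w_0\| .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{semigroup} we can fix $T>0$ with $\|e^{T\cL}-P\|\le\frac14$. For
$w\in Z$ define $\Gamma w=(\theta,\tau)$ by $Pw=-\theta Sv_\star-\tau v_\star'$. Then
$|\Gamma w|\le C_1\|w\|$, and Lemma \ref{smooth} gives
$a(\Gamma w)v_\star=v_\star+Pw+o(\|w\|)$. For small $w$ define $w^+\in Z$ by
\[
  \Phi_T(v_\star+w)=a(\Gamma w)(v_\star+w^+).
\]
Lemma \ref{flow} yields
\[
  w^+=a(-\Gamma w)\big[\Phi_T(v_\star+w)-a(\Gamma w)v_\star\big]
     =a(-\Gamma w)\big[(e^{T\cL}-P)w+o(\|w\|)\big].
\]
The norm of $a(-\Gamma w)$ is at most $e^{\mu C_1\|w\|}$. Hence there is
$\delta\in(0,\frac1{2C_1})$ such that, for $\|w\|\le\delta$, Lemma \ref{flow} applies
and
\[
  \|w^+\|\le\tfrac12\|w\| .
\]

Now put $w_{n+1}=w_n^+$, $\gamma_0=0$ and $\gamma_{n+1}=\gamma_n+\Gamma w_n$. By
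induction and equivariance, $\|w_n\|\le2^{-n}\|w_0\|$, the solution is global, and
\[
  v(nT+r)=a(\gamma_n)\Phi_r(v_\star+w_n),\qquad 0\le r\le T .
\]
We have $|\gamma_n|\le2C_1\|w_0\|\le1$, and $\gamma_n$ converges to a limit
$\gamma_\infty$ with $|\gamma_n-\gamma_\infty|\le2C_12^{-n}\|w_0\|$. For $t=nT+r$,
Lemmas \ref{smooth} and \ref{flow} give
\[
  \|v(t)-a(\gamma_\infty)v_\star\|
  \le e^\mu M\|w_n\|+\|a(\gamma_n)v_\star-a(\gamma_\infty)v_\star\|
  \le C2^{-n}\|w_0\| .
\]
This is the assertion with $\beta=(\log2)/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w_0=J^{-1}\bv_0\in Z^1$. Then $\|w_0\|\le\|\bv_0\|_{X^1_\eta}$, so Theorem
\ref{stabZ} applies if $\varepsilon_0=\delta$. We set
\[
  \bv(t)=Jv(t),\qquad \gamma(t)\equiv\gamma_\infty,\qquad
  \bw(t)=J\big(v(t)-a(\gamma_\infty)v_\star\big).
\]
Since $J$ commutes with $a(\gamma)$, the representation and the estimates follow from
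Lemma \ref{norm}. It remains to show that $\bv$ is a solution of \eqref{CP} in $\cC$,
and the only one.

\emph{Regularity.} For $t>0$ we have $v(t)\in Z^2$, hence $L_0v(t)\in H^1_\eta$ and
\begin{equation}\label{ext}
  \bv_t=J\big(L_0v+F(v)\big)=(L_0v,0)+JF(v)=\cF(\bv).
\end{equation}
To reach $t=0$ we differentiate Duhamel's formula in $x$ and obtain, in $L^2_\eta$,
\[
  v_x(t)=e^{tL_0}v_x(0)+\int_0^te^{(t-r)L_0}F(v(r))_x\,dr .
\]
As $t\to0$ the first term tends to $v_x(0)$ in $H^1_\eta$, because
$v_x(0)\in H^1_\eta$ and $e^{tL_0}$ commutes with $\partial_x$. Analyticity and the
inequality $\|p\|_{H^1_\eta}^2\le C\|p\|_{L^2_\eta}\|p\|_{H^2_\eta}$ give
$\|e^{tL_0}\|_{L^2_\eta\to H^1_\eta}\le Ct^{-1/2}$ for $0<t\le1$, so the second term
is $O(t^{1/2})$ in $H^1_\eta$. Thus $v\in C([0,\infty),Z^1)$, that is,
$\bv\in C([0,\infty),Y_\eta)$. The right-hand side of \eqref{ext} is then continuous
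in $X_\eta$ up to $t=0$. Hence $\bv,\bw\in\cC$.

\emph{Uniqueness.} Let $(\tilde v,\tilde\rho)\in\cC$ be a second solution. The second
components solve the same ODE and therefore agree. So $u=\tilde v-v$ belongs to
$C((0,\infty),H^2)\cap C^1([0,\infty),L^2)$ and satisfies
\begin{equation}\label{diff}
  u_t=L_0u+F(v+u)-F(v),\qquad u(0)=0 ,
\end{equation}
where $v$ is bounded. We claim that $\|u(t)\|_{L^\infty}<1$ for small $t$. Suppose
that this fails at some $t\in(0,1]$, and let $x_0$ be the leftmost point with
$|u(x_0,t)|=1$. On $\Omega=(-\infty,x_0)$ we have $|F(v+u)-F(v)|\le C|u|$. Since $u$
and $u_t$ are bounded in $L^2$ on $[0,1]$, equation \eqref{diff} gives
$\|u_{xx}\|_{L^2(\Omega)}\le C(1+\|u_x\|_{L^2(\Omega)})$. Together with
$\|u_x\|_{L^2(\Omega)}\le\epsilon\|u_{xx}\|_{L^2(\Omega)}
+C_\epsilon\|u\|_{L^2(\Omega)}$, this bounds $\|u_x\|_{L^2(\Omega)}$ independently of
$t$ and $x_0$. Consequently
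\[
  1=|u(x_0,t)|^2\le2\|u\|_{L^2(\Omega)}\|u_x\|_{L^2(\Omega)}\le C\|u(t)\|_{L^2},
\]
which is impossible for small $t$. This proves the claim.

It follows that $u$ is bounded on $\R\times[0,t_1]$ for every $t_1>0$. Testing
\eqref{diff} with $u$ gives
$\frac12\frac{d}{dt}\|u\|_{L^2}^2\le-\alpha_1\|u_x\|_{L^2}^2+C\|u\|_{L^2}^2$ on
$(0,t_1]$, and hence $u=0$.
\end{proof}

\begin{remark}
The proof uses only $g\in C^2$. Of the first part of Assumption \ref{A4} it uses only
that $\sigma_{\mathrm{pt}}(L)$ contains no $s\ne0$ with $\Re s\ge0$.
\end{remark}

\section{Appendix}\label{secA}

\begin{proof}[Proof of Lemma \ref{limits}]
The profile lies in $C^2_b$ and solves
\begin{equation}\label{profile}
  Av_\star''+cv_\star'+F(v_\star)=0 ,
\end{equation}
so it lies in $C^4_b$. On a half-line, Landau's inequality states that
$\|y'\|_{L^\infty}^2\le4\|y\|_{L^\infty}\|y''\|_{L^\infty}$. We apply it on
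$\{\pm x\ge x_1\}$, first to $y=v_\star-v_\star(\pm\infty)$ and then to $y=v_\star'$,
and let $x_1\to\infty$. This shows that $v_\star',v_\star''\to0$ at $\pm\infty$. Now
\eqref{profile} gives $F(v_\infty)=0$, that is,
$(i\omega+G(|V_\infty|^2))V_\infty=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decay}]
We use Lemma \ref{symbol}, which depends only on Lemma \ref{limits}. We also use the
stable manifold theorem in the following form: a solution of an autonomous $C^1$
system that converges to a hyperbolic equilibrium does so exponentially
\cite[Section 9.2]{Tes}.

As $x\to-\infty$, the pair $(v_\star,v_\star')$ tends to the zero equilibrium of the
first order form of \eqref{profile}. The linearization there has the characteristic
polynomial $\det D_-(\lambda)/\det A$, which has no imaginary root by Lemma
\ref{symbol}. So $v_\star'$ decays exponentially at $-\infty$.

For large positive $x$ we write $V_\star=V_\infty e^{W}$ with $W=w_1+iw_2\to0$. Then
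$W'=V_\star'/V_\star\to0$, and
\[
  \alpha\big(W''+(W')^2\big)+cW'+G(|V_\infty|^2e^{2w_1})-G(|V_\infty|^2)=0 .
\]
The linearization at $0$ is $Aw''+cw'+E_+w=0$. Since $w_2$ occurs only through its
derivatives, $(w_1,w_1',w_2')$ solves an autonomous system in $\R^3$. Omitting $w_2$
removes a zero column, and the corresponding row, from the Jacobian of the system for
$(w,w')$. The characteristic polynomial thus becomes
$\det D_+(\lambda)/(\lambda\det A)$, which has no imaginary root by Lemma
\ref{symbol}. Hence $V_\star'=V_\star W'$ decays exponentially at $+\infty$.

By integration, $v_\star$ approaches its limits exponentially, and $F$ vanishes at
both of them. The bounds for $j=2,3,4$ now follow from \eqref{profile} and its first
two derivatives.
\end{proof}

\end{document}
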